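\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\begin{document}
\title{\bf Global solutions to two-dimensional stratified primitive equations with a free surface and large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global existence and uniqueness of strong solutions are proved for the
two-dimensional primitive equations without the rigid lid approximation, with
mixing along $\sigma$-surfaces and initial data of any size. The result covers
a stratified rotating ocean with a free surface, topography and a nonlinear
equation of state, and a dry atmosphere with variable surface pressure. In
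particular, the layer cannot dry out and its surface cannot become vertical in
finite time.
\end{abstract}

\section{Introduction}

Large scale motions of the ocean and the atmosphere are described by the
primitive equations, in which the hydrostatic law replaces the balance of
vertical momentum. One of the unknowns is the size of a vertical column,
measured by the depth of the sea or by the pressure at the ground. Its
variations carry tides, storm surges and external waves. Most of the
mathematical theory freezes this unknown by the rigid lid approximation.
Circulation models commonly keep it, and map the moving layer onto
$0<\sigma<1$ by a terrain following coordinate, see Phillips \cite{Phillips}
for the atmosphere and Blumberg--Mellor \cite{BM} for the ocean. With lateral
mixing along the $\sigma$-surfaces, as in Mellor--Blumberg \cite{MB}, the
equations are
\begin{subequations}\label{3d}
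\begin{align}
h_t+\operatorname{div}(h\mathbf u)+\omega_\sigma&=0,\\
h(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u+f\mathbf u^\perp+\mathbf F)
+\omega\mathbf u_\sigma
&=\operatorname{div}(h\mathbb S)+h^{-1}(k_1\mathbf u_\sigma)_\sigma,\\
h(\Theta_t+\mathbf u\cdot\nabla\Theta)+\omega\Theta_\sigma
&=\kappa\operatorname{div}(h\nabla\Theta)+h^{-1}(k_2\Theta_\sigma)_\sigma .
\end{align}
\end{subequations}
Here $\nabla$ and $\operatorname{div}$ are horizontal operators, the depth
$h>0$ is independent of $\sigma$, $\mathbf u=(u,v)$ is the horizontal
velocity, $\mathbf u^\perp=(-v,u)$, $\omega$ is the mass flux across the
$\sigma$-surfaces, and $\Theta\in\R^n$ collects the thermodynamic tracers. The
constant $f$ is the Coriolis parameter, and
\[
\mathbb S=\nu(\nabla\mathbf u+\nabla\mathbf u^{\top})
+(\mu-2\nu)(\operatorname{div}\mathbf u)\mathbb I .
\]
The coefficients $\mu,\nu,\kappa$ are positive constants, and
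$k_i=k_i(\sigma h)$ with $k_1,k_2$ smooth and positive on $[0,\infty)$.

The hydrostatic pressure force has the form
\begin{equation}\label{F3d}
\mathbf F=\nabla\int_\sigma^1 h\,\pi(\sigma'h)\,\theta(\sigma')\,d\sigma'
+\sigma\pi(\sigma h)\,\theta\,\nabla h+\mathbf b_1+\theta\,\mathbf b_2,
\qquad \theta=\varrho(\Theta),
\end{equation}
where $\varrho$ is a smooth function and $\mathbf b_1,\mathbf b_2$ are given by
the height $b$ of the bottom. There are two physical cases.
\begin{itemize}
\item \emph{The ocean.} The height of a point is $b+\sigma h$, so that
$\sigma=1$ is the free surface. The tracers are temperature and salinity,
$\theta$ is the gravity $g$ times the relative density, $\pi=1$,
$\mathbf b_1=0$ and $\mathbf b_2=\nabla b$.
\item \emph{The atmosphere.} The pressure is $p_{\rm top}+\sigma h$ with a
constant $p_{\rm top}>0$, so that $\sigma=1$ is the ground. The tracer
$\Theta=\theta$ is the potential temperature,
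$\pi(s)=c_0(p_{\rm top}+s)^{\beta-1}$ with $c_0>0$, $0<\beta<1$ is the
derivative of the Exner function, $\mathbf b_1=g\nabla b$ and $\mathbf b_2=0$.
\end{itemize}
Both are covered by assuming that $\pi$ is smooth on $[0,\infty)$ and
\begin{equation}\label{pi}
0\le j(s):=(s\pi(s))'\le j_0\qquad (s\ge0)
\end{equation}
for a constant $j_0$. Note that \eqref{pi} implies $0\le\pi\le j_0$.

We study flows which depend on one horizontal variable $x\in\T=\R/\mathbb Z$
and keep all three components of the velocity. In $\Omega=\T\times(0,1)$ the
system \eqref{3d} becomes
\begin{subequations}\label{sys}
\begin{align}
h_t+(hu)_x+\omega_\sigma&=0,\label{sys1}\\
h(u_t+uu_x-fv+F)+\omega u_\sigma
&=\mu(hu_x)_x+h^{-1}(k_1u_\sigma)_\sigma,\label{sys2}\\
h(v_t+uv_x+fu)+\omega v_\sigma
&=\nu(hv_x)_x+h^{-1}(k_1v_\sigma)_\sigma,\label{sys3}\\
h(\Theta_t+u\Theta_x)+\omega\Theta_\sigma
&=\kappa(h\Theta_x)_x+h^{-1}(k_2\Theta_\sigma)_\sigma,\label{sys4}
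\end{align}
\end{subequations}
where, after expanding the derivative in \eqref{F3d},
\begin{equation}\label{F}
\begin{split}
F&=h\int_\sigma^1\pi(\sigma'h)\theta_x(\sigma')\,d\sigma'
+A[h;\theta]\,h_x+b_1(x)+\theta\,b_2(x),\\
A[s;\theta]&=\int_\sigma^1j(\sigma's)\theta(\sigma')\,d\sigma'
+\sigma\pi(\sigma s)\theta(\sigma).
\end{split}
\end{equation}
The initial conditions are
\begin{equation}\label{ic}
(h,u,v,\Theta)|_{t=0}=(h_0,u_0,v_0,\Theta_0),
\end{equation}
and the top and the bottom are material, stress free and insulated:
\begin{equation}\label{bc}
(\omega,u_\sigma,v_\sigma,\Theta_\sigma)|_{\sigma=0,1}=0 .
\end{equation}

Our purpose is to show that \eqref{sys}--\eqref{bc} has a unique global strong
solution, whatever the size of the data.

We recall what is known. Under a rigid lid, Lions--Temam--Wang
\cite{LTW1,LTW2} constructed global weak solutions, and Cao--Titi \cite{CT}
proved global strong well-posedness for large data in three dimensions, see
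also \cite{Kob,KZ}, and \cite{WZ} for thermal diffusion along terrain
following layers. With a free surface and the viscosity written in the
physical coordinates, Honda--Tani \cite{HT} obtained local solutions and
Li--Liang \cite{LL} obtained global solutions near equilibrium.

The compressible primitive equations also have a variable column mass. For
them, local strong solutions and global ones near equilibrium are constructed
in \cite{LTloc,HIRZ,LTX,Z}. With degenerate viscosity, stability and global
existence of weak solutions are due to Ersoy--Ngom--Sy \cite{ENS} and
Liu--Titi \cite{LTweak}. In two dimensions, Gatapov--Kazhikhov \cite{GK} and
Ersoy--Ngom \cite{EN} found global weak solutions, and global strong solutions
with large data were obtained recently in \cite{CPE2}. The models in these
large data results are barotropic, so no transported temperature or salinity
acts on the flow. To our knowledge, global regularity for large data has been
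open for stratified flows without a rigid lid, even in two dimensions.

The main obstacle is the lower bound of $h$, because the horizontal viscosity
degenerates together with the depth. For an ocean with constant $\theta$ and
$\mathbf u$ independent of $\sigma$, the system \eqref{sys} is the viscous
Saint-Venant system. Already there, the Bresch--Desjardins entropy \cite{BD}
does not exclude $h=0$; it does so for viscosities $h^\alpha$ with
$\alpha<\frac12$, see Mellet--Vasseur \cite{MV}. Haspot \cite{Haspot} settled
the one-dimensional Saint-Venant case by a pointwise bound of an effective
velocity, see also \cite{CDNP}. In our setting this velocity is
$W=\bar u+\mu(\ln h)_x$, where the bar is the vertical mean. Shear and
stratification put two new terms into its transport equation,
\[
\partial_x\,\ov{(u-\bar u)^2}\qquad\text{and}\qquad
h\,\ov{\sigma\pi(\sigma h)\theta_x}.
\]
They must be controlled on each particle path, whereas the energy estimates
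control derivatives only in the mean and with the weight $h$.

The key observation is that both terms are diffusive fluxes of bounded
quantities. The time integral of a flux at a particle can be read off from the
balance law, as Kazhikhov--Shelukhin \cite{KS} did for the stress in a
one-dimensional gas. We do this on an interval of length $1/M$ which starts at
the particle, where $M$ is the still unknown bound of $|(\ln h)_x|$. On this
scale the degeneracy of the viscosity is invisible, and the resulting estimate
is \emph{linear} in $M$, see Lemmas \ref{locen} and \ref{flux}. Hence it
closes. The argument needs a pointwise bound of the velocity that does not use
a lower bound of $h$, and this is obtained by a weighted iteration in Lemma
\ref{moser}.

Section 2 contains the main theorem and the local theory. The a priori
estimates and the end of the proof are in Section 3.

\section{Preliminaries and Main Result}

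Put $U=(u,v,\Theta)$ and
\[
\bar q=\int_0^1q\,d\sigma,\qquad \tilde u=u-\bar u,\qquad
D=\partial_t+\bar u\,\partial_x .
\]
Equation \eqref{sys1} with $\omega|_{\sigma=0,1}=0$ is equivalent to
\begin{equation}\label{mass}
Dh=-h\bar u_x,\qquad \omega=-\int_0^\sigma(h\tilde u)_x\,d\sigma' .
\end{equation}
Each component $q$ of $U$ satisfies
\begin{equation}\label{q}
hDq+h\tilde uq_x+\omega q_\sigma
=a(hq_x)_x+h^{-1}(kq_\sigma)_\sigma+hs_q,
\end{equation}
where $(a,k,s_q)$ is $(\mu,k_1,fv-F)$ for $u$, $(\nu,k_1,-fu)$ for $v$, and
$(\kappa,k_2,0)$ for the tracers.

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and set
\[
\|q\|_*=\operatorname*{ess\,sup}_x\|q(x,\cdot)\|_{L^2(0,1)},\qquad
H^2_N=\{q\in H^2(\Omega):q_\sigma|_{\sigma=0,1}=0\}.
\]
Ladyzhenskaya's inequality and the embedding $W^{1,1}(\T)\subset L^\infty(\T)$,
applied to $\ov{q^2}$, give
\begin{equation}\label{aniso}
\|q\|_{L^4}+\|q\|_*\le C\|q\|^{1/2}\|q\|_{H^1}^{1/2}.
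\end{equation}
Let
\[
\mathbb E_T=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2_N)\cap C([0,T];H^1(\Omega)),
\]
with the sum of the three norms. A \emph{strong solution} on $[0,T]$ is a pair
$(h,U)$ with $0<h\in C([0,T];H^1(\T))$, $h_t\in C([0,T];L^2(\T))$ and
$U\in\mathbb E_T$, which satisfies \eqref{ic}, and \eqref{mass}, \eqref{q}
almost everywhere.

The Lagrangian mass coordinate $y$ of the mean flow is defined by
$dy=h\,dx-h\bar u\,dt$ and has the period $\int_\T h_0\,dx$. (The flow of the
mean velocity is used in the same way in \cite{HIRZ}.) The position $x=X(y,t)$
satisfies $X_y=1/h$ and $X_t=\bar u$, and the system turns into
\begin{subequations}\label{lag}
\begin{align}
(1/h)_t&=\bar u_y,\label{lag1}\\
q_t-a(h^2q_y)_y-h^{-2}(kq_\sigma)_\sigma
&=-h\tilde uq_y+q_\sigma\int_0^\sigma(h\tilde u)_y\,d\sigma'+s_q,\label{lag2}
\end{align}
\end{subequations}
with $\partial_x=h\partial_y$ and $b_i=b_i(X)$ in \eqref{F}. Since $X(\cdot,t)$
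is an $H^2$ diffeomorphism and $X_t$ is bounded, \eqref{aniso} shows that the
class of strong solutions is the same in both sets of variables.

The main result reads as follows.

\begin{theorem}\label{thm}
Let $\mu,\nu,\kappa>0$ and $f\in\R$, let $k_1,k_2$ be smooth and positive, let
$\pi$ satisfy \eqref{pi}, and let $b_1,b_2\in W^{1,\infty}(\T)$. Assume that
\[
h_0\in W^{1,\infty}(\T),\qquad \min h_0>0,\qquad
(u_0,v_0,\Theta_0)\in H^1(\Omega),
\]
and that $\Theta_0$ takes its values in a compact box $\mathcal B\subset\R^n$
on which $\varrho\ge0$. Then \eqref{sys}--\eqref{bc} has a unique strong
solution on $[0,T]$ for every $T>0$. Moreover $\Theta\in\mathcal B$, and
\[
C(T)^{-1}\le h\le C(T),\qquad |h_x|\le C(T)\qquad\text{on }\T\times[0,T].
\]
\end{theorem}

\begin{remark}
The stratification need not be stable, and there is no relation between the
diffusion coefficients. For the ocean, the last bounds say that the bottom is
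never exposed and that the surface remains a Lipschitz graph. The Lipschitz
condition on $h_0$ is the one imposed in \cite{Haspot} for the Saint-Venant
system.
\end{remark}

\begin{remark}
If $h_0,\Theta_0$ are even in $x$ and $u_0,v_0,b_1,b_2$ are odd, uniqueness
preserves these parities. This gives global solutions in the closed basin
$0<x<\frac12$, with $u=v=0$ and $\Theta_x=0$ on the walls. On the other hand,
the proof uses the form of the lateral mixing in \eqref{sys} and the conditions
\eqref{bc}. Nothing is claimed for the viscosity of \cite{HT,LL}, for bottom
drag or wind stress, or in three dimensions.
\end{remark}

By Lemma \ref{tracer} below, only the values of $\varrho$ on $\mathcal B$
matter. We therefore take $\varrho$ with compact support.

\begin{lemma}\label{local}
Let $0<h_0\in H^1(\T)$ and $U_0\in H^1(\Omega)$. There is a strong solution on
$[0,\tau]$, where $\tau>0$ depends on the initial data only through upper
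bounds of $\|h_0\|_{H^1}$, $\|1/h_0\|_{L^\infty}$ and $\|U_0\|_{H^1}$. Strong
solutions are unique.
\end{lemma}

\begin{proof}
We work with \eqref{lag}. Let
\[
\mathcal Aq=-a(h_0^2q_y)_y-h_0^{-2}(k(\sigma h_0)q_\sigma)_\sigma
\]
be the nonnegative self-adjoint operator with form domain $H^1$. After even
reflection in $\sigma$, its second order part is uniformly elliptic with
H\"older coefficients on a torus. Its first order terms are bounded in $L^2$ by
$C\|\nabla q\|_*\le\varepsilon\|q\|_{H^2}+C_\varepsilon\|q\|$. By standard
elliptic theory, $\lambda+\mathcal A:H^2_N\to L^2$ is thus an isomorphism for
large $\lambda$, and the domain of $\mathcal A$ is $H^2_N$. The spectral
theorem now solves the linear initial value problem, with
\[
\|q\|_{\mathbb E_\tau}\le C_0\big(\|q(0)\|_{H^1}
+\|q_t+\mathcal Aq\|_{L^2(0,\tau;L^2)}\big),\qquad \tau\le1,
\]
where $C_0\ge1$ depends on $h_0$ only through the stated bounds.

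Let $R=2C_0(1+\|U_0\|_{H^1})$. For $U$ with $U(0)=U_0$ and
$\|U\|_{\mathbb E_\tau}\le R$, define $h$ and $X$ by integrating \eqref{lag1}
and $X_t=\bar u$ in time. For small $\tau$, and for two such functions $U,U'$,
\begin{gather*}
\sup_t\|h-h_0\|_{H^1}\le C(R)\tau^{1/2},\\
\sup_t\big(\|h-h'\|_{H^1}+\|X-X'\|_{L^\infty}\big)
\le C(R)\tau^{1/2}\|U-U'\|_{\mathbb E_\tau}.
\end{gather*}
Write \eqref{lag2} as $q_t+\mathcal Aq=\mathcal N_q(U)$. The difference between
the elliptic operators with coefficients $h$ and $h_0$ is bounded in $L^2$ by
$C\|h-h_0\|_{H^1}\|q\|_{H^2}$. For the other terms,
\begin{gather*}
\|h\tilde uq_y\|\le C\|h\|_{H^1}\|u\|_{H^1}\|q_y\|_{L^4},\\
\Big\|q_\sigma\int_0^\sigma(h\tilde u)_y\,d\sigma'\Big\|
\le C\|h\|_{H^1}\|u\|_{H^1}\|q_\sigma\|_*,\qquad \|s_q\|\le C(R),\\
\|s_q-s_q'\|\le C(R)(1+\|\Theta_y\|_{L^4})
\big(\|U-U'\|_{H^1}+\|h-h'\|_{H^1}+\|X-X'\|_{L^\infty}\big).
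\end{gather*}
The first two expressions are trilinear in $(h,u,q)$, so their differences obey
the corresponding bounds. By \eqref{aniso}, the norm of
$\|\nabla q\|_{L^4}+\|\nabla q\|_*$ in $L^2(0,\tau)$ is at most
$C\tau^{1/4}\|q\|_{\mathbb E_\tau}$. Therefore $\mathcal N_q$, as a map into
$L^2(0,\tau;L^2)$, has both its size and its Lipschitz constant bounded by
$C(R)\tau^{1/4}$. The contraction principle gives a solution. Any strong
solution lies in the above ball when $\tau$ is small, which gives uniqueness
for short times, and then for all times by continuation.
\end{proof}

It remains to bound the three norms in Lemma \ref{local} on finite time
intervals.

\section{Some a priori estimates}

Assume the hypotheses of Theorem \ref{thm}. Let $(h,U)$ be the strong solution
on its maximal interval $[0,T^*)$, and fix a finite $T\le T^*$. All estimates
are on $[0,T)$. The positive constants $C$ and $c$ depend only on $T$, the
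coefficients and the initial data.

Let $G\in C^2(\R)$, with $G''$ of polynomial growth. Multiply \eqref{q} by
$G'(q)$ and take the vertical mean. Since
$\ov{\omega\,G(q)_\sigma}=\ov{(h\tilde u)_xG(q)}$, we get
\begin{equation}\label{ren}
\begin{split}
hD\,\ov{G(q)}&+\Big(h\,\ov{\tilde uG(q)}-ah\,\ov{G(q)}_x\Big)_x\\
&+\ov{G''(q)\big(ahq_x^2+kh^{-1}q_\sigma^2\big)}=h\,\ov{G'(q)s_q}.
\end{split}
\end{equation}
Recall also that $\int_\T hD\phi\,dx=\frac{d}{dt}\int_\T h\phi\,dx$. Set
\[
\ell=\ln h,\qquad S=\ov{\tilde u^2},\qquad
Q=h\,\ov{\sigma\pi(\sigma h)\theta_x},\qquad A=A[h;\theta].
\]
From \eqref{ren} with $q=u$ and $G(q)=q$, from \eqref{mass}, and from \eqref{F}
with Fubini's theorem, we obtain respectively
\begin{gather}
hD\bar u+(hS)_x=\mu(h\bar u_x)_x+h(f\bar v-\bar F),\label{mean}\\
hD\ell_x=-(h\bar u_x)_x,\label{ell}\\
\bar F=Q+\bar Ah_x+b_1+\bar\theta b_2.\label{Fbar}
\end{gather}
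In the mass coordinate $\ell_x=h_y$, and \eqref{ell} reads
$h_{yt}=-(h^2\bar u_y)_y$. In these variables $\bar u$ and $\ell_x$ are thus
locally $H^1$ in time with values in $L^2$, which justifies the calculations
below.

\subsection{Upper bound of depth}

We begin with the tracers.

\begin{lemma}\label{tracer}
We have $\int_\T h\,dx=\int_\T h_0\,dx$, $\Theta\in\mathcal B$, and
\begin{equation}\label{Th}
\int_0^T\!\!\int_\Omega\big(h|\Theta_x|^2+k_2h^{-1}|\Theta_\sigma|^2\big)\le C.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{mass}. Let $q$ be a tracer and $[q_-,q_+]$
the corresponding side of $\mathcal B$. Integrating \eqref{ren} with
$G=(q-q_+)_+^3+(q_--q)_+^3$ gives $q_-\le q\le q_+$. The choice $G=q^2$ gives
\eqref{Th}.
\end{proof}

Consequently $0\le\theta\le C$ and $|\theta_x|\le C|\Theta_x|$. By \eqref{pi},
\begin{equation}\label{Fest}
0\le A\le C,\qquad |F|\le C\big(1+|h_x|+h\,\ov{|\Theta_x|}\,\big).
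\end{equation}
We put $\gamma(t)=1+\|\sqrt h\,\Theta_x(t)\|$, so that $\int_0^T\gamma^2dt\le C$.

Next we combine the energy with the Bresch--Desjardins entropy \cite{BD}, whose
hydrostatic form without stratification appears in \cite{ENS,LTweak}.

\begin{lemma}\label{bd}
It holds that $h\le C$ and
\begin{equation}\label{bdest}
\begin{split}
&\sup_{t<T}\int_\Omega h\big(u^2+v^2+\ell_x^2\big)\\
&\qquad+\int_0^T\!\!\int_\Omega\big(h|U_x|^2+h^{-1}|U_\sigma|^2\big)\le C .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\int_0^hsA[s;\theta]\,ds$. Then
$P_x=hAh_x+\int_0^hsA[s;\theta_x]\,ds$, and so
\[
hF=P_x+P_1,\qquad |P|\le Ch^2,\qquad
|P_1|\le Ch+Ch^2\big(|\Theta_x|+\ov{|\Theta_x|}\,\big).
\]
By \eqref{ren} with $G=q^2/2$ and $q=u,v$,
\begin{equation}\label{energy}
\begin{split}
\frac12\frac d{dt}\int_\Omega h(u^2+v^2)
&+\int_\Omega\big(\mu hu_x^2+\nu hv_x^2+k_1h^{-1}(u_\sigma^2+v_\sigma^2)\big)\\
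&=\int_\Omega(Pu_x-P_1u).
\end{split}
\end{equation}
On the other hand, \eqref{mean} and \eqref{ell} give
\[
\frac d{dt}\int_\T h\Big(\bar u\ell_x+\frac\mu2\ell_x^2\Big)dx
=\int_\T\big(h\bar u_x^2-\ell_x(hS)_x+h_x(f\bar v-\bar F)\big)dx .
\]
Observe that
\[
-\ell_x(hS)_x=h\,\ov{\tilde u_x^2}-h\,\ov{(\tilde u_x+\ell_x\tilde u)^2}
\le h\,\ov{\tilde u_x^2},
\]
and that $-\bar Ah_x^2\le0$. Hence, by \eqref{Fbar},
\begin{equation}\label{cross}
\begin{split}
\frac d{dt}\int_\T h\Big(\bar u\ell_x+\frac\mu2\ell_x^2\Big)dx
&\le\int_\Omega hu_x^2\\
&\quad+C\int_\T|h_x|\big(1+|\bar v|+h\,\ov{|\Theta_x|}\,\big)dx .
\end{split}
\end{equation}
Define
\[
Z=1+\frac2\mu\int_\Omega h(u^2+v^2)
+\int_\T h\Big(\bar u\ell_x+\frac\mu2\ell_x^2\Big)dx .
\]
Young's inequality gives $Z\ge1+c\int_\Omega h(u^2+v^2+\ell_x^2)$. As the mass
is conserved,
\[
\|h\|_{L^\infty}\le\int_\T h\,dx+\int_\T h|\ell_x|\,dx\le CZ^{1/2},
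\qquad \int_\T h^3dx\le CZ .
\]
It follows that
\begin{gather*}
\frac4\mu\int_\Omega|Pu_x|\le\int_\Omega hu_x^2+CZ,\\
\int_\Omega|P_1u|\le C\big(1+\|h\|_{L^\infty}\gamma\big)Z^{1/2}\le C\gamma Z .
\end{gather*}
The last integral in \eqref{cross} is at most
$CZ^{1/2}(Z^{1/2}+\|h\|_{L^\infty}\gamma)\le C\gamma Z$. Adding $4/\mu$ times
\eqref{energy} to \eqref{cross}, we arrive at
\[
Z'+c\int_\Omega\big(h(u_x^2+v_x^2)+k_1h^{-1}(u_\sigma^2+v_\sigma^2)\big)
\le C\gamma Z .
\]
Gronwall's inequality bounds $Z$, and therefore $h$. Thus
$c\le k_i(\sigma h)\le C$, and \eqref{bdest} follows with the help of
\eqref{Th}.
\end{proof}

\subsection{Upper bound of velocity}

From now on we assume in addition that $u_0,v_0\in L^\infty(\Omega)$. This
assumption is removed at the end of the paper. The next proof is a weighted
version of the Moser--Alikakos iteration \cite{Ali}.

\begin{lemma}\label{moser}
One has $|u|+|v|\le C$ in $\Omega\times[0,T)$.
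\end{lemma}

\begin{proof}
For $p\ge2$ let $w=(1+|u|^p+|v|^p)^{1/2}$ and
\begin{gather*}
E=E_p=\int_\Omega hw^2,\qquad
d=\int_\Omega\big(hw_x^2+h^{-1}w_\sigma^2\big),\\
Y=\int_\Omega h^3w^2,\qquad J=\big\|h^{3/2}\,\ov{w^2}\big\|_{L^2(\T)} .
\end{gather*}
Let $p\ge4$. The constants in this proof do not depend on $p$. By \eqref{Fest}
and \eqref{bdest},
\[
h|F|\le Ch+Ch^{3/2}\Gamma,\qquad
\Gamma=\sqrt h\,\big(|\ell_x|+\ov{|\Theta_x|}\,\big),\qquad
\|\Gamma\|_{L^2(\T)}\le C\gamma .
\]
It is important that $\Gamma$ is independent of $\sigma$. Integrate \eqref{ren}
with $G=|q|^p$ and $q=u,v$. For $\partial=\partial_x$ or $\partial_\sigma$,
\[
2(\partial w)^2\le p(p-1)\big(|u|^{p-2}(\partial u)^2
+|v|^{p-2}(\partial v)^2\big).
\]
Since also $|u|^{p-1}\le w^2$, we find
\begin{equation}\label{m1}
E'+cd\le CpE+Cp\gamma J .
\end{equation}

To estimate $J$, we use $W^{1,1}(\T)\subset L^\infty(\T)$ and \eqref{bdest}:
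\begin{equation}\label{m2}
\begin{split}
\big\|h^2\,\ov{w^2}\big\|_{L^\infty(\T)}
&\le\int_\Omega\big(h^2w^2+2h^2|\ell_x|w^2+2h^2w|w_x|\big)\\
&\le CE+CJ+2(dY)^{1/2}.
\end{split}
\end{equation}
Together with $J^2\le E\|h^2\ov{w^2}\|_{L^\infty}$, this gives
\begin{equation}\label{m3}
J\le CE+CE^{1/2}(dY)^{1/4}.
\end{equation}
Insert \eqref{m3} into \eqref{m1} and use
\[
p\gamma E^{1/2}(dY)^{1/4}\le\gamma^2E+p^2(dY)^{1/2}
\le\gamma^2E+\varepsilon d+C_\varepsilon p^4Y .
\]
We obtain
\begin{equation}\label{m4}
E'+cd\le Cp\gamma^2E+Cp^4Y .
\end{equation}

As $h\le C$, we have $Y\le CE$, and so $J\le C(E+d)$ by \eqref{m3}. Moreover
$\int_\Omega h^2w|w_\sigma|\le C(Ed)^{1/2}$. The embedding
$W^{1,1}(\Omega)\subset L^2(\Omega)$ and the second inequality in \eqref{m2}
then yield $\|h^2w^2\|\le C(E+d)$. Since $w\le1+|u|^{p/2}+|v|^{p/2}$,
H\"older's inequality shows that
\[
Y\le\Big(\int_\Omega hw\Big)^{2/3}\Big(\int_\Omega h^7w^4\Big)^{1/3}
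\le CE_{p/2}^{2/3}(E+d)^{2/3}.
\]
By Young's inequality, \eqref{m4} now implies
\begin{equation}\label{m5}
E_p'\le C_1p\gamma^2E_p+C_1p^{12}E_{p/2}^2 .
\end{equation}

Choose $K$ with $E_p(0)\le K^p$ for all $p\ge2$, and set
\[
N_p=\max\Big\{K,\ \sup_{t<T}E_p(t)^{1/p}
\exp\Big(-C_1\int_0^t\gamma^2ds\Big)\Big\}.
\]
Then $N_2\le C$ by Lemma \ref{bd}, and integration of \eqref{m5} gives
\[
N_p\le(1+C_1Tp^{12})^{1/p}N_{p/2}.
\]
The product of these factors over $p=4,8,16,\dots$ converges. Hence
$E_p(t)^{1/p}\le C$ for all such $p$. Since $h(\cdot,t)>0$, the lemma follows
as $p\to\infty$.
\end{proof}

\subsection{Lower bound of depth}

By \eqref{mean}--\eqref{Fbar}, the effective velocity $W=\bar u+\mu\ell_x$
satisfies
\begin{equation}\label{W}
DW=-S_x-Q-(S+h\bar A)\ell_x+f\bar v-b_1-\bar\theta b_2 .
\end{equation}
The first statement about $W$ is only qualitative. It does not use Lemma
\ref{moser} or the boundedness of $u_0,v_0$.

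\begin{lemma}\label{qual}
For every $T'<T^*$ one has $\sup_{t\le T'}\|W(t)\|_{L^\infty}<\infty$.
\end{lemma}

\begin{proof}
By \eqref{aniso} and $U\in\mathbb E_{T'}$, the functions $\bar u,\bar v,S$ are
bounded on $\T\times[0,T']$, and $S_x,Q\in L^2(0,T';L^\infty(\T))$. Since
$\mu\ell_x=W-\bar u$, \eqref{W} is a linear ordinary differential equation for
$W$ along almost every path of $\bar u$. Its initial value is bounded, and
Gronwall's inequality applies.
\end{proof}

Now fix an interval $I=[t_1,t_2]\subset[0,T)$ and a number $M\ge1$ such that
\begin{equation}\label{M}
|\ell_x|\le M\qquad\text{on }\T\times I .
\end{equation}
Let $X(t)$ be any solution of $X'=\bar u(X,t)$. We regard all functions as
periodic on $\R$, and put
\[
\Lambda=\Big(\ov{|U_x|^2+h^{-2}|U_\sigma|^2}\Big)^{1/2}.
\]
In the next two lemmas the constants, including those in $O(\cdot)$, are
independent of $M$, $I$, $X$ and of the minimum of $h$. We know that
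$h+|U|+|X'|\le C$. Hence \eqref{mass} and \eqref{Fest} give
\begin{equation}\label{point}
|h_x|\le CM,\qquad |\omega|+|s_q|\le C(M+\Lambda).
\end{equation}

\begin{lemma}\label{locen}
Under \eqref{M} we have
\[
\int_I\int_{|x-X(t)|\le1/M}\big(M^2+\Lambda^2\big)\,dx\,dt
\le C\big(M^{-1}+M|I|\big).
\]
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_0(M(x-X(t)))$, where $\zeta_0\in C_c^\infty(-2,2)$,
$0\le\zeta_0\le1$ and $\zeta_0=1$ on $[-1,1]$. Then
$|\zeta_x|+|\zeta_t|\le CM$. Take $G=q^2/2$ in \eqref{ren}, multiply by
$\zeta^2/h$ and integrate over $\R$. With
$\Psi=\ov{\tilde uG}-a\bar G_x$ this yields
\begin{align*}
\frac d{dt}\int\zeta^2\bar G\,dx
&+\int\zeta^2\,\ov{aq_x^2+kh^{-2}q_\sigma^2}\,dx\\
&=\int\Big(2\zeta\zeta_t\bar G-\zeta^2\bar u\bar G_x
+(2\zeta\zeta_x-\zeta^2\ell_x)\Psi+\zeta^2\,\ov{qs_q}\Big)dx .
\end{align*}
Here $0\le\bar G\le C$ and $|\bar G_x|+|\Psi|\le C(1+\Lambda)$. By \eqref{M}
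and \eqref{point}, the right hand side is at most
\[
CM\int\zeta(1+\Lambda)\,dx
\le\varepsilon\int\zeta^2\Lambda^2dx+C_\varepsilon M,
\]
because the support of $\zeta$ has length at most $4/M$. Sum over the
components $q$, choose $\varepsilon$ small and integrate over $I$. Since
$0\le\int\zeta^2\bar G\,dx\le C/M$, the bound for $\Lambda^2$ follows. The term
$M^2$ contributes $2M|I|$.
\end{proof}

The following estimate on a single path is the central point of the proof.

\begin{lemma}\label{flux}
Under \eqref{M} we have
\[
\Big|\int_IS_x(X(t),t)\,dt\Big|+\Big|\int_IQ(X(t),t)\,dt\Big|
\le C\big(M^{-1}+M|I|\big).
\]
\end{lemma}

\begin{proof}
Put $m=\sigma\pi(\sigma h)$. We claim that both pairs
\[
(\phi,\psi)=(S,\ \mu S_x)\qquad\text{and}\qquad
(\phi,\psi)=\big(h\,\ov{m\theta},\ \kappa Q\big)
\]
satisfy
\begin{gather}
|\phi|\le C,\qquad |\phi_x|+|\psi|\le C(M+\Lambda),\label{bal0}\\
\phi_t=\psi_x+O(M^2+\Lambda^2).\label{bal}
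\end{gather}
The bounds \eqref{bal0} are immediate, so we check \eqref{bal}.

For the first pair, divide \eqref{ren} by $h$, with $q=u$ and $G=u^2$ or $G=u$.
By \eqref{M} and \eqref{point},
\[
(\partial_t-\mu\partial_x^2)\,\ov{u^2}=O(M^2+\Lambda^2),\qquad
(\partial_t-\mu\partial_x^2)\,\bar u=O(M^2+\Lambda^2).
\]
Since $S=\ov{u^2}-\bar u^2$ and
$(\partial_t-\mu\partial_x^2)\bar u^2
=2\bar u(\partial_t-\mu\partial_x^2)\bar u-2\mu\bar u_x^2$,
this proves \eqref{bal}.

For the second pair, the chain rule and \eqref{sys4} give
\begin{equation}\label{theta}
\begin{split}
hD\theta&=\kappa(h\theta_x)_x+h^{-1}(k_2\theta_\sigma)_\sigma
-h\tilde u\theta_x-\omega\theta_\sigma\\
&\quad-\kappa h\,\varrho''(\Theta)[\Theta_x,\Theta_x]
-k_2h^{-1}\varrho''(\Theta)[\Theta_\sigma,\Theta_\sigma].
\end{split}
\end{equation}
Multiply by $m$ and take the vertical mean. We have $|m|+|m_\sigma|\le C$,
$|m_x|\le CM$ and $\ov{|\theta_\sigma|}\le Ch\Lambda$. Therefore
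\begin{align*}
\ov{m(h\theta_x)_x}&=Q_x-h\,\ov{m_x\theta_x}=Q_x+O(M\Lambda),\\
h^{-1}\,\ov{m(k_2\theta_\sigma)_\sigma}
&=-h^{-1}\,\ov{m_\sigma k_2\theta_\sigma}=O(\Lambda),\\
\ov{m(h\tilde u\theta_x+\omega\theta_\sigma)}&=O\big((M+\Lambda)\Lambda\big),
\end{align*}
and the second line of \eqref{theta} contributes $O(\Lambda^2)$. Finally
$\partial_h(hm)=\sigma j(\sigma h)$, so that
\[
\phi_t=\ov{m\,hD\theta}-h\bar u_x\,\ov{\sigma j(\sigma h)\theta}-\bar u\phi_x
=\ov{m\,hD\theta}+O(M+\Lambda).
\]
This proves \eqref{bal} for the second pair.

In both cases $\phi\in H^1(\T\times I)$ and $\psi\in L^1(I;W^{1,1}(\T))$. Pass
to the variable $\xi=x-X(t)$. The additional term $X'\phi_x$ is
$O(M+\Lambda)$, and hence
\[
\phi_t=\psi_\xi+r,\qquad |r|\le C(M^2+\Lambda^2).
\]
Multiplying by $1-M\xi$ and integrating over $0<\xi<1/M$, we get
\[
\psi|_{\xi=0}=-\frac d{dt}\int_0^{1/M}(1-M\xi)\phi\,d\xi
+\int_0^{1/M}\big(M\psi+(1-M\xi)r\big)d\xi .
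\]
Integrate this identity over $I$. The first term on the right contributes at
most $C/M$. The integrand of the second is $O(M^2+\Lambda^2)$, and Lemma
\ref{locen} completes the proof.
\end{proof}

\begin{lemma}\label{lower}
One has $|h_x|\le C$ and $h\ge c$ on $\T\times[0,T)$.
\end{lemma}

\begin{proof}
Let $I=[t_1,t_2]\subset[0,T)$ and $W_I=\sup_{t\in I}\|W(t)\|_{L^\infty}$, which
is finite by Lemma \ref{qual}. As $|\bar u|\le C$, condition \eqref{M} holds
with $M=C(1+W_I)$. Integrate \eqref{W} along almost every path from $t_1$ to
$t\in I$, and apply Lemma \ref{flux} on $[t_1,t]$. The terms other than $S_x$
and $Q$ are $O(M)$. Thus
\[
W_I\le\|W(t_1)\|_{L^\infty}+C_2+C_2|I|(1+W_I),
\]
with $C_2$ independent of $I$. If $|I|\le1/(2C_2)$, it follows that
\[
W_I\le2\|W(t_1)\|_{L^\infty}+2C_2+1 .
\]
Any $t<T$ is reached in at most $2C_2T+1$ such steps. Hence $|W|\le C$ and
$|\ell_x|\le C$. Since $\max_xh\ge\int_\T h_0\,dx$, we conclude that $h\ge c$.
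Finally $|h_x|=h|\ell_x|\le C$.
\end{proof}

\subsection{Higher order estimates of $(u,v,\Theta)$}

The system is now uniformly parabolic. As for the two-dimensional equations
with a rigid lid \cite{BKL}, the vertical derivative is estimated first.

\begin{lemma}\label{high}
We have
\[
\sup_{t<T}\|U\|_{H^1}^2+\int_0^T\big(\|U\|_{H^2}^2+\|U_t\|^2\big)dt\le C .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{bd} and \ref{lower}, $\int_0^T\|U\|_{H^1}^2dt\le C$. Write
\eqref{q} as
\begin{equation}\label{nd}
q_t-aq_{xx}-kh^{-2}q_{\sigma\sigma}=-h^{-1}\omega q_\sigma+r_q,
\end{equation}
where $r_q=(a\ell_x-u)q_x+h^{-1}k'(\sigma h)q_\sigma+s_q$. The previous lemmas
and \eqref{Fest} give $\int_0^T\|r_q\|^2dt\le C$. Expansion in Fourier series
in $x$ and cosine series in $\sigma$ justifies the integrations by parts below,
and shows that $\int_\Omega q_{xx}q_{\sigma\sigma}=\|q_{x\sigma}\|^2$.

Multiply \eqref{nd} by $-q_{\sigma\sigma}$. By \eqref{mass}, \eqref{aniso} and
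Poincar\'e's inequality for $q_\sigma$,
\[
\int_\Omega h^{-1}\omega q_\sigma q_{\sigma\sigma}
=\frac12\int_\Omega h^{-1}(h\tilde u)_xq_\sigma^2
\le C(1+\|u_x\|)\|q_\sigma\|\|\nabla q_\sigma\| .
\]
Hence
\[
\frac d{dt}\|q_\sigma\|^2+c\|\nabla q_\sigma\|^2
\le C\|r_q\|^2+C(1+\|u_x\|^2)\|q_\sigma\|^2,
\]
and Gronwall's inequality yields
\begin{equation}\label{vert}
\sup_{t<T}\|U_\sigma\|^2+\int_0^T\|\nabla U_\sigma\|^2dt\le C .
\end{equation}

By \eqref{mass}, \eqref{aniso} and \eqref{vert},
\begin{equation}\label{om}
\|\omega q_\sigma\|^2\le C(1+\|u_x\|_*^2)
\le C\big(1+\|u_x\|^2+\|u_x\|\|u_{xx}\|\big);
\end{equation}
note that the bound of $\|\cdot\|_*$ in \eqref{aniso} involves only the
$x$-derivative. Now multiply \eqref{nd} by $-q_{xx}$, sum over $q$ and use
\eqref{om}. This gives
\[
\frac d{dt}\|U_x\|^2+c\|U_{xx}\|^2
\le C\Big(1+\|u_x\|^2+\|U_{\sigma\sigma}\|^2+\sum_q\|r_q\|^2\Big),
\]
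and the right hand side has a bounded integral over $(0,T)$. The estimate of
$U_t$ follows from \eqref{nd} and \eqref{om}.
\end{proof}

We can now finish the proof of Theorem \ref{thm}. Suppose that $T^*<\infty$.
Since $U$ is locally square integrable in time with values in $H^2$, there is
$t_0\in(0,T^*)$ with $U(t_0)\in H^2(\Omega)\subset L^\infty(\Omega)$. By Lemmas
\ref{tracer} and \ref{qual}, $\Theta(t_0)\in\mathcal B$ and $h(t_0)$ is
Lipschitz. Taking $t_0$ as the initial time, we may therefore use all the above
estimates up to $T=T^*$. Lemmas \ref{bd}, \ref{lower} and \ref{high} bound
$\|h\|_{H^1}$, $\|1/h\|_{L^\infty}$ and $\|U\|_{H^1}$ on $[t_0,T^*)$. Then
Lemma \ref{local} continues the solution beyond $T^*$, a contradiction. Thus
$T^*=\infty$. Uniqueness is part of Lemma \ref{local}, and the stated bounds
follow from the continuity and positivity of $h$ and from Lemmas \ref{tracer}
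and \ref{qual}. \qed

\end{document}
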